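\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\df}{:=}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newenvironment{rem}{\par\medskip\refstepcounter{pro}\noindent{\bf Remark \thepro\ }}{\par\hfill$\square$\par\smallskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}{\par\hfill$\blacksquare$\par\medskip}

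\title{On the cut-off phenomenon for left-invariant\\ Brownian motions on high dimensional rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brownian motion of any left-invariant metric on $\SO(n)$ is shown to have a total variation cut-off, with a window of the order of the relaxation time, provided the distortion of the metric with respect to the bi-invariant one is at most $n^{1/40}$. No curvature assumption is made. On the other hand, left-invariant metrics of distortion $n^{1+o(1)}$ are constructed which satisfy the product condition and have no cut-off, nor even a pre-cut-off, in total variation or in separation. Thus Peres' criterion fails for Brownian motions on compact simple Lie groups. The first result rests on a perturbative study of the generator on tensors, and the second on a hidden slow rotation which makes the mixing time random.
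\end{abstract}

{\small
\noindent\textbf{Keywords:} Brownian motions on Lie groups, cut-off, product condition, separation discrepancy, traceless tensors, cumulants.

\smallskip
\noindent\textbf{MSC2020:} primary: 58J65, secondary: 60B15, 60J60, 58J35, 22E30.}

\section{Introduction}

Endow the rotation group $\SO(n)$ with a left-invariant Riemannian metric, and let $X\df(X(t))_{t\geq0}$ be the diffusion starting from the identity and generated by the corresponding Laplacian $L$. This operator can be written
\begin{equation}\label{L}
L=\sum_\alpha a_\alpha E_\alpha^2
\end{equation}
where the $a_\alpha$ are positive and $(E_\alpha)$ is a basis of $\so(n)$, orthonormal for the Hilbert--Schmidt product, whose elements are seen as left-invariant vector fields. We call $\kappa\df\max_\alpha a_\alpha/\min_\alpha a_\alpha$ the \textbf{distortion} of the metric. When $\kappa=1$ the metric is bi-invariant, and each column of $X$ is a Brownian motion on the sphere.

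The law $\mu_t$ of $X(t)$ has a density $p_t$ with respect to the Haar probability $\cU$. Its total variation distance and its separation discrepancy to $\cU$ are
\[
d(t)\df\frac12\int|p_t-1|\,d\cU,\qquad \fs(t)\df1-\min p_t.
\]
Let $\tm(\varepsilon)\df\inf\{t: d(t)\leq\varepsilon\}$ and let $\lambda$ be the spectral gap of $L$. A sequence of such processes has a \textbf{cut-off} if $\tm(\varepsilon)/\tm(1-\varepsilon)$ tends to $1$ for all $\varepsilon\in(0,1/2)$. It has a \textbf{pre-cut-off} if the upper limit of this ratio is bounded uniformly in $\varepsilon$. The same terms are used for $\fs$.

For Brownian motions, cut-off was first established in very symmetric geometries. Total variation was treated by Saloff-Coste \cite{SC94} on spheres and by M\'eliot \cite{Me} on the classical symmetric spaces, including $\SO(n)$ with $\kappa=1$. Separation was treated on spheres by Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM}, whose method was designed with a view to settings in which the spectrum is poorly known. It has since reached rotationally symmetric and harmonic manifolds \cite{ACM2,BC}, where the problem is still one-dimensional.

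Two general explanations of cut-off have been proposed. Diaconis \cite{Di} attributed it to a high multiplicity of $\lambda$. Peres suggested that it should follow from the \textbf{product condition} $\lambda\,\tm(1/4)\to\infty$. Both are correct for the $L^2$ distance, by Chen and Saloff-Coste \cite{CS}. In total variation, Aldous and Pak gave finite chains violating Peres' criterion, see Chapter 18 of \cite{LP}. Salez \cite{Sa2} proved the criterion for all diffusions with non-negative curvature, and related criteria appear in \cite{Pe,PS}.

Left-invariant metrics on $\SO(n)$ are a natural test for these principles, in the spirit of the problems on groups of large dimension collected in \cite{SC10}. They depend on about $n^4/8$ parameters, and in general their spectrum is not explicit. Their Ricci curvature can be negative in some directions: it suffices to multiply the bi-invariant metric by $3$ along $\so(n-1)$. Yet the multiplicity of $\lambda$ is always at least $n$ (for $n\geq5$), so there is always an $L^2$ cut-off. The question is whether high dimension and homogeneity also force a cut-off in total variation or in separation. Our first result answers positively, in total variation, for a polynomial range of distortions.

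\begin{theo}\label{theo1}
For any $\varepsilon\in(0,1/2)$ there exist $C_\varepsilon$ and $n_\varepsilon$ such that, for all $n\geq n_\varepsilon$ and every left-invariant metric on $\SO(n)$ with $\kappa\leq n^{1/40}$,
\[
\tm(\varepsilon)-\tm(1-\varepsilon)\leq\frac{C_\varepsilon}{\lambda}
\qquad\text{and}\qquad
\tm(1-\varepsilon)\geq\frac{\ln(n)-C_\varepsilon}{2\lambda}.
\]
In particular, every sequence of such metrics has a cut-off in total variation.
\end{theo}

Without a bound on $\kappa$ the answer is negative, for both distances. Let $B$ be a standard real Brownian motion and define
\begin{equation}\label{tau}
F(t)\df t-\Big|\int_0^te^{iB(s)}\,ds\Big|,\qquad \tau\df\inf\{t\geq0: F(t)=1\}.
\end{equation}
We will see that $1\leq\tau<\infty$ a.s.\ and that the law of $\tau$ has unbounded support.

\begin{theo}\label{theo2}
For large $n$ there exist left-invariant metrics on $\SO(n)$, with distortions $\kappa_n\leq n\ln^6(n)$ and spectral gaps $\lambda_n\to\infty$, such that
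\[
\lim_{n\to\infty}d_n(t)=\PP[\tau>t]
\]
for every $t>0$ with $\PP[\tau=t]=0$. They satisfy the product condition, but have no pre-cut-off, either in total variation or in separation.
\end{theo}

Thus, in the theorem of Salez, non-negative curvature cannot be replaced by homogeneity, even under a simple group. The failure is caused by a single direction: removing the square of one vector field from the generators of Theorem \ref{theo2} gives metrics to which Theorem \ref{theo1} applies.

For bounded distortion, the method of \cite{Sa2} can be adapted directly, and it confirms the principle of Diaconis on all compact homogeneous spaces. Recall that a metric on $G/G_0$ is normal if it is induced by a bi-invariant metric on $G$.

\begin{pro}\label{pro3}
Fix $\kappa\geq1$. Consider a sequence of homogeneous spaces of compact connected Lie groups, each with an invariant metric $g$ such that $g_0/\kappa\leq g\leq g_0$ for some normal metric $g_0$. If the multiplicity of $\lambda$ tends to infinity, then the Brownian motions have a cut-off in total variation. This applies whenever the groups are simple and the dimensions of the spaces tend to infinity.
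\end{pro}

\begin{rem}
Using $uv\geq u+v-1$ for $u,v\in[0,1]$ in the convolution of $p_t\wedge1$ with itself, we get
\begin{equation}\label{sep}
d(t)\leq\fs(t),\qquad \fs(2t)\leq2d(t).
\end{equation}
So under the assumption of Theorem \ref{theo1} there is a pre-cut-off in separation. We do not prove that it is a cut-off, and we only bound the cut-off time from below. The exponent $1/40$ has not been optimized; by Theorem \ref{theo2} the best one is at most $1$.
\end{rem}

Here are the ideas. Once $d(t)$ has left the value $1$, the entropy is at most a power of $\kappa$, so only polynomials of degree at most $n^{1/10}$ still matter. On polynomials of degree $k$, the generator describes $k$ particles with a pair interaction. The interaction is not small, but a particle can feel it from only one partner at a time. As a result, degrees $1$ and $2$ control all degrees up to $n^{1/10}$. In the counter-example, a few columns of $X$ are refreshed at unequal rates, while a scalar Brownian motion rotates them among themselves. The initial condition is forgotten when a random product of matrices reaches the size $1/\sqrt n$, and this happens near the time $\tau$.

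Section \ref{ent} contains the entropy bound and the proof of Proposition \ref{pro3}. Section \ref{ten} studies the generator on tensors, and Section \ref{win} deduces Theorem \ref{theo1}. The last section proves Theorem \ref{theo2}.

\section{Entropic estimates}\label{ent}

In this section $G$ is a compact connected Lie group with a bi-invariant metric. Denote by $\Delta$ and $\nabla$ its Laplacian and gradient, and let $\rho\geq0$ be a lower bound on its Ricci curvature. Let $L$ be the Laplacian of a left-invariant metric, with semigroup $(P_t)$, whose carr\'e du champ satisfies
\[
|\nabla f|^2\leq\Gamma(f)\leq\kappa|\nabla f|^2.
\]
The curvature of $\Delta$ can then be used in place of that of $L$.

\begin{lem}\label{poinc}
For smooth $f$ and $t>0$,
\[
\Var_{\mu_t}(f)\leq\gamma_t\,\mu_t[\Gamma(f)],\qquad\text{where }\gamma_t\df2\kappa\int_0^te^{-2\rho s}\,ds.
\]
\end{lem}
\begin{proof}
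The operator $L-\Delta$ is a sum of squares of left-invariant vector fields, and it commutes with $\Delta$. Its semigroup $(P'_s)$ is an average of right translations. These are isometries of the bi-invariant metric, so $|\nabla P_s'f|^2\leq P_s'|\nabla f|^2$. With the Bakry--\'Emery gradient bound for $\Delta$ (see \cite{BGL}), this gives $|\nabla P_sf|^2\leq e^{-2\rho s}P_s|\nabla f|^2$. Hence
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_{t-s}\Gamma(P_sf)\,ds\leq\gamma_tP_t|\nabla f|^2\leq\gamma_tP_t\Gamma(f).
\]
\end{proof}

A metric on $G/G_0$ as in Proposition \ref{pro3} lifts to a left-invariant metric of the above kind, by keeping the bi-invariant product on the Lie algebra of $G_0$. The Brownian motion on $G$ projects onto that of $G/G_0$, so Lemma \ref{poinc} holds on $G/G_0$ too. The rest of this section applies to both spaces.

Let $\Ent(t)\df\mu_t[\ln p_t]$. We borrow two inequalities from Salez (Lemmas 8 and 7 of \cite{Sa1}, restated for diffusions as Lemmas 1 and 2 of \cite{Sa2}):
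\begin{equation}\label{salez}
\Ent(t)\leq\frac{1+\sqrt{\Var_{\mu_t}(\ln p_t)}}{1-d(t)},\qquad
\tm(\varepsilon)\leq t+\frac{1+\Ent(t)}{\lambda\varepsilon}.
\end{equation}
The next lemma is the differential inequality argument of \cite{Sa2}.

\begin{lem}\label{entropy}
Let $t_0\df\tm(1-\varepsilon)$. For any $s>0$,
\[
\Ent(t_0+s)\leq\frac1\varepsilon+\frac{\gamma_{t_0+s}}{\varepsilon^2s}.
\]
\end{lem}
\begin{proof}
We have $\Ent'(t)=-\mu_t[\Gamma(\ln p_t)]$. By Lemma \ref{poinc} and \eqref{salez}, the non-increasing function $y\df\varepsilon\,\Ent-1$ satisfies $y'\leq-\varepsilon y^2/\gamma_{t_0+s}$ on $[t_0,t_0+s]$, as long as it is positive. It remains to integrate $(1/y)'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro3}]
Fix $\varepsilon\in(0,1/2)$. Since $\gamma_t\leq2\kappa t$, Lemma \ref{entropy} shows that $\Ent(2t_0)$ is bounded along the sequence. Let $\varphi_1,\dots,\varphi_N$ be an orthonormal basis of the eigenspace of $\lambda$ and let $o$ be the starting point. Homogeneity gives $\sum_i\varphi_i^2\equiv N$. So $f\df N^{-1}\sum_i\varphi_i(o)\varphi_i$ satisfies
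\[
|f|\leq1,\qquad\cU[f^2]=1/N,\qquad\mu_t[f]=e^{-\lambda t}.
\]
The set $S\df\{|f|>N^{-1/4}\}$ has $\cU(S)\leq N^{-1/2}$. The classical bound $\mu_t(S)\ln(1/\cU(S))\leq\Ent(t)+\ln2$ yields
\[
e^{-2\lambda t_0}\leq N^{-1/4}+2\,\frac{\Ent(2t_0)+\ln2}{\ln N}.
\]
Thus $\lambda t_0\to\infty$. Now take $s\df\sqrt{t_0/\lambda}$ in Lemma \ref{entropy}. The second inequality of \eqref{salez} gives $\tm(\varepsilon)-t_0=O(\sqrt{t_0/\lambda})=o(t_0)$.

If $G$ is simple, its action on the eigenspace embeds its Lie algebra in $\so(N)$, so $N^2\geq\dim G$.
\end{proof}

The window obtained in this way grows like a power of $\kappa$. The purpose of the next two sections is to remove this dependence.

\section{Perturbative arguments for tensors}\label{ten}

We return to $\SO(n)$ and set $\Delta\df\frac2n\sum_\alpha E_\alpha^2$. It is the Laplacian of the metric $\frac n2\tr(Z^TZ)$, whose Ricci curvature is $(n-2)/(2n)\geq1/4$. In this section and the next one, $n$ is large, $\kappa\leq n^{1/40}$, and time is rescaled so that $\min_\alpha a_\alpha=2/n$. Then Section \ref{ent} applies with $\gamma_t\leq4\kappa$. We put
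\[
K\df\lfloor n^{1/10}\rfloor.
\]
The letter $C$ denotes absolute constants, and the terms $o(1)$ are uniform in the metric. For matrices, $\lan\cdot,\cdot\ran$ and $|\cdot|$ are the Hilbert--Schmidt product and norm, and $\|\cdot\|$ is the operator norm.

\subsection{Levels}We use the following classical facts, see e.g.\ \cite{GW}. The irreducible representation of $\SO(n)$ with highest weight $\omega$ has \textbf{level} $\sum_i|\omega_i|$, and $-\Delta$ acts on it as the scalar
\[
\frac1n\sum_{i\leq n/2}\omega_i(\omega_i+n-2i).
\]
At level $k$, this scalar is at least $k/2$ (by Chebyshev's sum inequality), and it is at most $2k$ if $k\leq n$.

Let $V\df\RR^n$ and let $\Omega$ be the orthogonal projection of $V\otimes V$ on the line spanned by $\sum_ie_i\otimes e_i$. Superscripts indicate the tensor factors on which an operator acts. The space $T_k\subset V^{\otimes k}$ of \textbf{traceless tensors} is the common kernel of the $\Omega^{ij}$, and $\Pi_k$ is the orthogonal projection on it. For $k<n/2$, the space $T_k$ contains exactly the representations of level $k$, and $T_k^\perp$ only contains levels $k-2,k-4,\dots$ The multiplicity of $\omega$ in $T_k$ is the number $f^\omega$ of standard tableaux of shape $\omega$. The dimension of $\omega$ is at most $f^\omega(2n)^k/k!$, by the hook content formula for $\mathrm{GL}(n)$.

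Let $\cH_k\subset L^2(\cU)$ be the span of the matrix coefficients of level $k$. Since $L-\Delta\leq0$, we have
\begin{equation}\label{casimir}
-L\geq k/2\quad\text{on }\cH_k,\text{ for all }k.
\end{equation}
The curvature bound implies that $e^{t\Delta}$ is a contraction from $L^2$ to $L^4$ for $t=2\ln3$, see \cite{BGL}. Therefore
\begin{equation}\label{hyper}
\forall\ k\leq n,\ \forall\ f\in\cH_k,\qquad\|f\|_4\leq81^k\|f\|_2.
\end{equation}
This use of hypercontractivity level by level comes from Boolean analysis; see \cite{EKLM} for compact Lie groups.

Write $\xi_\alpha\df\sqrt{a_\alpha}E_\alpha$. On $V^{\otimes k}$, the generator acts as the symmetric operator
\[
L_k=-\sum_iA^i+\sum_{i<j}U^{ij},\qquad A\df-\sum_\alpha\xi_\alpha^2,\qquad U\df2\sum_\alpha\xi_\alpha\otimes\xi_\alpha,
\]
and $m_k(t)\df\EE[X(t)^{\otimes k}]=e^{tL_k}$. Let $D_k(t)$ be the norm of the projection of $p_t$ on $\cH_k$. It is non-increasing in $t$, and the Plancherel formula gives
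\begin{equation}\label{Dk}
D_k(t)^2\leq\frac{(2n)^k}{k!}\,|\Pi_km_k(t)|^2\qquad(k<n/2).
\end{equation}

We have $0\leq A\leq\kappa$. Our small parameter comes from the partial trace of $U^2$ over one factor:
\begin{equation}\label{partial}
\tr_1(U^2)=\tr_2(U^2)=-4\sum_\alpha a_\alpha\xi_\alpha^2\leq\frac{8\kappa^2}n.
\end{equation}
In particular $|U|\leq3\kappa$.

\subsection{The bottom of the spectrum}

Let $\lambda^{(k)}$ be the smallest eigenvalue of $-L_k$ on $T_k$, and define
\[
\lambda_*\df\min(\lambda^{(1)},\lambda^{(2)}/2)\in[1/2,\kappa],\qquad\delta\df1/400,\qquad\ell\df\lambda_*-\delta.
\]

\begin{pro}\label{spec}
For large $n$ and all $1\leq k\leq2K$, we have $\lambda^{(k)}\geq k\ell$.
\end{pro}

The argument is a form of what quantum information theory calls the monogamy of entanglement.

\begin{proof}
Let $\bar A\df A-\lambda_*\geq0$ and $\bar U\df U-2\lambda_*\Omega$. The inequality $L_2\leq-2\lambda_*(1-\Omega)$ reads
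\begin{equation}\label{two}
\bar U\leq\bar A^1+\bar A^2.
\end{equation}
On $T_k$, the quadratic form of $L_k+k\lambda_*$ coincides with that of $\sum_{i<j}\bar U^{ij}-\sum_i\bar A^i$. It is enough to bound the latter operator by $k\delta$. Since $\tr_2\Omega=1/n$, \eqref{partial} gives $\tr_2(\bar U^2)\leq24\kappa^2/n$.

Round the eigenvalues of $\bar A$ up to multiples of $\delta/3$. This gives a matrix $\widehat A$, with spectral projections $\pi_1,\dots,\pi_q$, where $q\leq C\kappa$. Define
\[
S\df\sum_{a,b}(\pi_a\otimes\pi_b)\,\bar U^2\,(\pi_a\otimes\pi_b),\qquad\theta\df\frac{\delta}{3qk},
\]
and let $Q$ be the spectral projection of $S$ on $(\theta^2,\infty)$. It commutes with $\widehat A^1$, with $\widehat A^2$ and with the exchange of the two factors. By the Cauchy--Schwarz inequality, $\bar U^2\leq q^2S$. Hence $\|\bar U(1-Q)\|\leq q\theta$, and \eqref{two} implies
\begin{equation}\label{UQ}
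\bar U\leq Q\bar UQ+2q\theta\leq(\widehat A^1+\widehat A^2)Q+2q\theta.
\end{equation}

Next, $\tr_2S=\sum_a\pi_a\tr_2(\bar U^2)\pi_a\leq24\kappa^2/n$ and $Q\leq S/\theta^2$. So on $V^{\otimes3}$,
\[
\|Q^{12}Q^{13}\|^2\leq\tr(Q^{12}Q^{13})=\tr\big((\tr_2Q)^2\big)\leq\eta^2,\qquad\text{with }\eta\df\frac{24\kappa^2}{\theta^2\sqrt n}.
\]
For fixed $i$, the norm of $\sum_{j\neq i}Q^{ij}$ equals that of the block matrix $(Q^{ij}Q^{ij'})_{j,j'\neq i}$, so it is at most $1+k\eta$. This sum commutes with $\widehat A^i\geq0$. Summing \eqref{UQ} over pairs, we obtain
\[
\sum_{i<j}\bar U^{ij}\leq(1+k\eta)\sum_i\widehat A^i+k^2q\theta\leq\sum_i\bar A^i+k\Big(\frac{2\delta}3+k\eta(\kappa+1)\Big).
\]
Finally $k\eta(\kappa+1)\leq CK^3\kappa^5/\sqrt n\leq Cn^{-3/40}$, which is below $\delta/3$ for large $n$.
\end{proof}

Levels $3\leq k\leq K$ thus have eigenvalues at least $3\ell\geq2\lambda_*$. By \eqref{casimir}, higher levels have eigenvalues at least $K/2\geq\kappa$. It follows that
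\begin{equation}\label{gap}
\lambda=\min(\lambda^{(1)},\lambda^{(2)}),\qquad\lambda_*\leq\lambda\leq2\lambda_*.
\end{equation}

\subsection{Cumulants}

We now expand $m_k$ in connected parts, as is done for mean field particle systems (see e.g.\ \cite{PPS}). For a finite set $I$ of tensor positions, $L_I$ and $\Pi_I$ are the corresponding operators on $V^{\otimes I}$. For disjoint $J$ and $J'$, put $U^{J,J'}\df\sum_{i\in J,j\in J'}U^{ij}$. Define $c_I(t)\df e^{-tA}$ when $I$ is a singleton, and otherwise
\begin{equation}\label{cum}
c_I(t)\df\int_0^te^{(t-s)L_I}\,\Pi_I\sum_{\{J,J'\}}U^{J,J'}\big(c_J(s)\otimes c_{J'}(s)\big)\,\Pi_I\,ds.
\end{equation}
The sum is over the partitions of $I$ into two non-empty blocks. We write $c_k$ for $c_{\{1,\dots,k\}}$. Then
\begin{equation}\label{mom}
\Pi_km_k=\Pi_k\Big(\sum_{\cP}\bigotimes_{I\in\cP}c_I\Big)\Pi_k,
\end{equation}
where $\cP$ runs over the partitions of $\{1,\dots,k\}$. Indeed, both sides equal $\Pi_k$ at time $0$ and solve $M'=L_kM$. To check this for the right-hand side, use $\Pi_k\Pi_I=\Pi_I\Pi_k=\Pi_k$ and the identity
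\[
L_k=\sum_{I\in\cP}L_I+\sum_{\{J,J'\}\subset\cP}U^{J,J'},
\]
valid for each $\cP$. The term $U^{J,J'}$ is supplied by the partition in which $J$ and $J'$ are merged.

The source term of \eqref{cum} is controlled as follows. Let $M$ and $M'$ act on $V^{\otimes J}$ and $V^{\otimes J'}$, and let $i\in J$, $j\in J'$. Denote by $\sigma$ and $\sigma'$ the partial traces of $MM^T$ and $M'M'^T$ over all positions except $i$ and $j$ respectively. By \eqref{partial},
\[
|U^{ij}(M\otimes M')|^2=\tr\big(U^2(\sigma\otimes\sigma')\big)\leq\frac{8\kappa^2}n\|\sigma\|\,\tr(\sigma').
\]
Therefore
\begin{equation}\label{merge}
|U^{ij}(M\otimes M')|\leq\frac{3\kappa}{\sqrt n}\,|M|\,|M'|,
\end{equation}
and $|M|$ can be replaced by $\|M\|$ when $J$ is a singleton. In the same way, since $\tr_1\Omega=1/n$,
\begin{equation}\label{mergeO}
|\Omega^{ij}(M\otimes M')|\leq|M|\,|M'|/\sqrt n.
\end{equation}

\begin{lem}\label{tree}
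Let $\nu_1\df\|c_1\|$ and $\nu_k\df|c_k|$ for $k\geq2$. For $1\leq k\leq2K$ and $t\geq0$,
\[
\nu_k(t)\leq k^{k-2}(3\kappa t)^{k-1}\,n^{-(\lceil k/2\rceil-1)/2}\,e^{-k\ell t}.
\]
\end{lem}
\begin{proof}
The case $k=1$ is clear, and the case $k=2$ follows from $|U|\leq3\kappa$. For $k\geq3$, at least one of the blocks in \eqref{cum} is not a singleton. Proposition \ref{spec} and \eqref{merge} then give
\[
\nu_k(t)\leq\frac{3\kappa}{\sqrt n}\int_0^te^{-k\ell(t-s)}\sum_{\{J,J'\}}j\,j'\,\nu_j(s)\,\nu_{j'}(s)\,ds,
\]
where $j$ and $j'$ are the sizes of $J$ and $J'$. We conclude by induction, using $\lceil j/2\rceil+\lceil j'/2\rceil\geq\lceil k/2\rceil$ and
\[
\sum_{\{J,J'\}}j^{j-1}\,{j'}^{j'-1}=(k-1)k^{k-2}.
\]
Both sides of this identity count the trees on $k$ labelled vertices with a marked edge.
\end{proof}

\section{The mixing window}\label{win}

We compare the mixing time with a time read on the first two levels. Fix $R\geq2$; from now on, ``$n$ large'' and $o(1)$ may depend on $R$. Let $t_R$ be the solution of
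\[
n|m_1(t)|^2+n^2|\Pi_2m_2(t)|^2=R^2.
\]
The left-hand side decreases in $t$. It is at least $ne^{-2\lambda^{(1)}t}+n^2e^{-2\lambda^{(2)}t}$ and at most $n^2e^{-2\lambda_*t}+n^4e^{-4\lambda_*t}$. Hence
\begin{equation}\label{tR}
\sqrt n\,e^{-\lambda_*t_R}\leq R,\qquad t_R\leq\frac{\ln(n)}{\lambda_*}\leq2\ln(n).
\end{equation}
In particular $e^{-\ell t_R}\leq Rn^{-1/2+1/200}$. Define $b_k\df n^{k/2}|c_k(t_R)|$ for all $k\geq1$.

\begin{lem}\label{small}
For large $n$, the following hold.
\begin{itemize}
\item[(1)] $b_1\leq R$, $b_2\leq2R^2$, and $b_k\leq k!\,n^{-k/12}$ for $3\leq k\leq2K$.
\item[(2)] $D_k(t)\leq(30R)^k$ for $k\leq2K$ and $t\geq t_R$.
\item[(3)] $|\lan c_2(t_R),M\otimes M'\ran|=o(1/n)$, uniformly over $n\times n$ matrices with $|M|=|M'|=1$.
\end{itemize}
\end{lem}
\begin{proof}
Write $t\df t_R$.

\smallskip\noindent
(1) The first two bounds follow from the definition of $t_R$ and from
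\begin{equation}\label{m2}
\Pi_2m_2=\Pi_2(c_1\otimes c_1)\Pi_2+c_2.
\end{equation}
For $k\geq3$ we have $\lceil k/2\rceil-1\geq k/4$ and $k^{k-2}\leq e^kk!$. So Lemma \ref{tree} gives
\[
b_k\leq k!\,\big(CR\ln(n)\,n^{1/40+1/200-1/8}\big)^k,
\]
and $1/8-1/40-1/200>1/12$.

\smallskip\noindent
(2) By \eqref{mom} and the exponential formula for set partitions, for any $z>0$,
\[
n^{k/2}|\Pi_km_k(t)|\leq\sum_\cP\prod_{I\in\cP}b_{\# I}\leq\frac{k!}{z^k}\exp\Big(\sum_{j=1}^k\frac{b_jz^j}{j!}\Big).
\]
Take $z\df\sqrt k/R\leq n^{1/20}$. By (1), the exponent is at most $\sqrt k+k+1\leq3k$. The right-hand side is therefore at most $\sqrt{k!}\,(e^3R)^k$. We conclude with \eqref{Dk} and the monotonicity of $D_k$.

\smallskip\noindent
(3) Duhamel's formula for $m_2$, together with \eqref{m2} and $\Omega m_2\Pi_2=0$, gives
\[
c_2(t)=\int_0^t(c_1\otimes c_1)(t-s)\,U\,m_2(s)\Pi_2\,ds+\Omega\,(c_1\otimes c_1)(t)\,\Pi_2.
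\]
By \eqref{mergeO}, the last term contributes at most $e^{-2\ell t}/\sqrt n$. In the integral, write $m_2(s)\Pi_2=(c_1\otimes c_1)(s)+r(s)$. Since $\Omega$ has rank one,
\[
|r(s)|\leq\nu_2(s)+2\nu_1(s)^2\leq(3\kappa t+2)e^{-2\ell s}.
\]
Put $M_s\df c_1(t-s)M$ and $M'_s\df c_1(t-s)M'$. By \eqref{merge},
\[
|\lan r(s),U(M_s\otimes M_s')\ran|\leq(3\kappa t+2)\frac{3\kappa}{\sqrt n}e^{-2\ell t}.
\]
By the Cauchy--Schwarz and Bessel inequalities,
\[
|\lan(c_1\otimes c_1)(s),U(M_s\otimes M_s')\ran|
=2\Big|\sum_\alpha a_\alpha\lan c_1(s)M_s^T,E_\alpha\ran\lan c_1(s)M_s'^T,E_\alpha\ran\Big|\leq\frac{4\kappa}ne^{-2\ell t}.
\]
Altogether, the quantity in (3) is at most $C\kappa^2(1+t)^2n^{-1/2}e^{-2\ell t}=o(1/n)$.
\end{proof}

\subsection{The lower bound}

We first show that equilibrium is still far away at time $t_R$.

\begin{pro}\label{lower}
For any $\varepsilon\in(0,1/2)$ there exists $R\geq2$ such that $d(t_R)>1-\varepsilon$ for all large $n$.
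\end{pro}
\begin{proof}
Everything is evaluated at $t\df t_R$, and $\mu\df\mu_t$. For any $f$ with $\cU[f]=0$, Chebyshev's inequality gives
\begin{equation}\label{cheb}
1-d(t)\leq4\,\frac{\Var_\mu(f)+\cU[f^2]}{\mu[f]^2}.
\end{equation}
We apply it to two functions.

\smallskip\noindent
$\bullet$ Let $f(x)\df\sqrt n\lan x,M\ran$ with $M\df c_1/|c_1|$. Then $\cU[f^2]=1$ and $\mu[f]=b_1$. Since $m_2=\Omega+\Pi_2(c_1\otimes c_1)\Pi_2+c_2$, Lemma \ref{small}(3) yields
\[
\mu[f^2]=n\lan m_2,M\otimes M\ran\leq1+b_1^2+o(1).
\]
Hence
\begin{equation}\label{low1}
1-d(t)\leq C/b_1^2.
\end{equation}

\noindent
$\bullet$ Assume $b_2\geq1$, and let $f(x)\df n\lan x\otimes x,N\ran$ with $N\df c_2/|c_2|$. This function belongs to $\cH_2$. The two irreducible components of $T_2$ have dimension at least $n(n-1)/2$, so $\cU[f^2]\leq3$. We may view $N$ as a bilinear form on $n\times n$ matrices. By Lemma \ref{small}(3), the norm of this form is $o(1)$. In particular $\mu[f]=b_2+o(1)$.

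Decompose $f^2=f_4+f'$, with $f_4(x)\df n^2\lan\Pi_4x^{\otimes4},N\otimes N\ran\in\cH_4$ and $f'\in\cH_0\oplus\cH_2$. By \eqref{hyper}, $\|f'\|_2\leq\|f\|_4^2\leq C$. By \eqref{Dk} and \eqref{m2},
\[
\mu[f']\leq C(1+D_2)\leq C(1+b_1^2+b_2).
\]
By \eqref{mom},
\[
\mu[f_4]=n^2\sum_\cP\Big\lan\bigotimes_{I\in\cP}c_I,\ \Pi_4(N\otimes N)\Pi_4\Big\ran.
\]

Let us remove the projections. A direct computation gives $2\sum_\alpha E_\alpha\otimes E_\alpha=n\Omega-\Sigma$, where $\Sigma$ exchanges the two factors. So $\Delta$ acts on $V^{\otimes4}$ as $-4+2\sum_{i<j}\Omega^{ij}+O(1/n)$. On $T_4^\perp$ the levels are $0$ and $2$, hence $\Delta\geq-2$ there. It follows that $1-\Pi_4\leq2\sum_{i<j}\Omega^{ij}$. Now $\Omega^{ij}(N\otimes N)$ vanishes when $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and otherwise has norm at most $n^{-1/2}$ by \eqref{mergeO}. The same holds for the transpose of $N$. Thus replacing $\Pi_4(N\otimes N)\Pi_4$ by $N\otimes N$ changes $\mu[f_4]$ by $o(1)$.

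After this replacement, the partition $\{\{1,2\},\{3,4\}\}$ contributes $b_2^2$. A partition with a block of size at least $3$ contributes $o(1)$, by Lemma \ref{small}(1). In every other partition, one copy of $N$ is contracted with two different blocks. Its contribution is then at most the norm of the bilinear form $N$ times $\prod_{I\in\cP}b_{\# I}$, which is again $o(1)$.

We conclude that $\Var_\mu(f)\leq C(1+b_1^2+b_2)$, and so
\begin{equation}\label{low2}
1-d(t)\leq C(1+b_1^2+b_2)/b_2^2.
\end{equation}

\smallskip
Suppose that $d(t)\leq1-\varepsilon$. Then \eqref{low1} and \eqref{low2} give $b_1^2+b_2\leq C/\varepsilon$. But $R^2\leq b_1^2+(b_1^2+b_2)^2$ by \eqref{m2}. This is impossible if $R$ is a large enough multiple of $1/\varepsilon$.
\end{proof}

\subsection{The upper bound}

We can now combine the entropy bound, which takes care of the high levels, with the estimates on the low levels.

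\begin{proof}[Proof of Theorem \ref{theo1}]
Fix $\varepsilon\in(0,1/2)$, take $R$ from Proposition \ref{lower}, and let $t_0\df\tm(1-\varepsilon)$. Then $t_0\geq t_R$, and the second bound of the theorem follows from \eqref{tR} and \eqref{gap}.

Let $t_1\df t_0+1/\kappa$. Lemma \ref{entropy} gives $\Ent(t_1)\leq5\kappa^2/\varepsilon^2$. Define
\[
\Lambda\df6\kappa^2/\varepsilon^3,\qquad u\df p_{t_1}\mathbf 1_{\{p_{t_1}\leq e^\Lambda\}}.
\]
By Markov's inequality, $\cU[p_{t_1}-u]\leq(\Ent(t_1)+1)/\Lambda\leq\varepsilon$. Moreover $\|u\|_2^2\leq e^\Lambda$.

Let $1\leq k\leq K$ and $f\in\cH_k$ with $\|f\|_2=1$. Since $f^2$ only involves levels up to $2k$, Lemma \ref{small}(2) and \eqref{hyper} give
\[
|\cU[uf]|\leq\mu_{t_1}[f^2]^{1/2}\leq\Big(\sum_{j\leq2k}D_j(t_1)^2\Big)^{1/4}\|f\|_4\leq(3000R)^k.
\]
This bounds the norm of the projection of $u$ on $\cH_k$. We use Proposition \ref{spec} on these levels and \eqref{casimir} on the others. For any $s>0$,
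\[
\|P_su-\cU[u]\|_2^2\leq\sum_{k=1}^K\big(3000R\,e^{-\ell s}\big)^{2k}+e^{\Lambda-Ks}.
\]
Take $s\df\ell^{-1}\ln(6000R/\varepsilon)$. The sum is then at most $\varepsilon^2/3$. Furthermore $Ks\geq K/\kappa\geq n^{3/40}/2$, while $\Lambda\leq6n^{2/40}/\varepsilon^3$, so the last term tends to $0$. Consequently, for large $n$,
\[
d(t_1+s)\leq\cU[p_{t_1}-u]+\|P_su-\cU[u]\|_2\leq2\varepsilon.
\]
Since $\lambda\leq\kappa$ and $\lambda\leq3\ell$, we obtain
\[
\tm(2\varepsilon)-\tm(1-\varepsilon)\leq\frac{1+3\ln(6000R/\varepsilon)}{\lambda}.
\]
Applying this with $\varepsilon/2$ in place of $\varepsilon$ gives the first bound of the theorem. Both bounds are invariant under the rescaling of time made in Section \ref{ten}.
\end{proof}

\section{On the necessity of a bound on the distortion}

This section proves Theorem \ref{theo2}. The operator $\Delta$ and the matrix norms are as before, but $\min_\alpha a_\alpha$ is no longer normalized. The construction is reminiscent of the lamplighter walk on a cycle, whose mixing is governed by a non-concentrated cover time (see Chapter 19 of \cite{LP}). Here the position of the lamplighter is not a quotient of the group, so it does not limit the spectral gap.

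We begin with the properties of \eqref{tau}. For $t<t'$, the triangle inequality gives
\[
F(t')-F(t)\geq t'-t-\Big|\int_t^{t'}e^{iB(s)}\,ds\Big|>0\quad\text{a.s.}
\]
So $F$ is increasing. For integer $k$, $F(k)$ dominates a sum of $k$ i.i.d.\ positive variables, hence $\tau<\infty$. We have $\tau\geq1$ because $F(t)\leq t$. Finally $F(t)\leq\int_0^t(1-\cos B(s))\,ds$, which is below $1$ with positive probability. Thus $\PP[\tau>t]>0$ for every $t$.

\subsection{A random product of matrices}

Consider
\[
a\df\begin{pmatrix}0&0\\0&2\end{pmatrix},\qquad h\df\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad j\df\lceil\ln^2(n)\rceil,\qquad\beta\df\frac{\ln(n)}{2j}.
\]
Identify the space of symmetric tensors in $(\RR^2)^{\otimes j}$ isometrically with $\RR^m$, where $m\df j+1$. Let $\mathsf A$ and $H$ be the restrictions to this space of $\beta\sum_{i=1}^ja^i$ and $\sum_{i=1}^jh^i$, the superscript again denoting the tensor factor. Then $0\leq\mathsf A\leq\ln(n)$, and $H$ is antisymmetric with $\|H\|\leq j/2$. Let $\Phi$ solve the Stratonovich equation
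\[
d\Phi(t)=\Phi(t)\big(-\mathsf A\,dt+H\circ dB(t)\big),\qquad\Phi(0)=I_m,
\]
and put $\Phi(s,t)\df\Phi(s)^{-1}\Phi(t)$. Note that $\|\Phi(s,t)\|\leq1$ for $s\leq t$.

\begin{lem}\label{prod}
For fixed $t$, we have $\ln\|\Phi(t)\|=-\frac12F(t)\ln(n)+O(1)$, with a deterministic bound on the error.
\end{lem}
\begin{proof}
The matrix $\Phi(t)$ is the $j$-th symmetric power of $\psi(t)e^{B(t)h}$, where $\psi(0)=I_2$ and
\[
\psi'(s)=-\beta\,\psi(s)\,a(s),\qquad a(s)\df e^{B(s)h}ae^{-B(s)h}=I_2-\begin{pmatrix}\cos B(s)&\sin B(s)\\\sin B(s)&-\cos B(s)\end{pmatrix}.
\]
So $\|\Phi(t)\|=\|\psi(t)\|^j$. We have $\psi(t)=I_2-\beta\int_0^ta(s)\,ds+O(\beta^2)$, and the smallest eigenvalue of $\int_0^ta(s)\,ds$ is $F(t)$. Hence $\|\psi(t)\|=1-\beta F(t)+O(\beta^2)$. It remains to use $j\beta=\ln(n)/2$ and $j\beta^2\leq1$.
\end{proof}

\subsection{Construction of the metrics}

View $\RR^m$ as the span of the first $m$ vectors of the basis of $\RR^n$, and extend $H$ by zero to an element of $\so(n)$. For $i\leq m<k$, let $v_i\df\mathsf A^{1/2}e_i$ and
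\[
Z_{ki}\df\frac{e_kv_i^T-v_ie_k^T}{\sqrt{n-m}}.
\]
Let $G'\simeq\SO(n-m)$ be the subgroup fixing $\RR^m$ pointwise, and let $\Delta'$ be the analogue of $\Delta$ for $G'$. Our generator is
\begin{equation}\label{gen}
L\df\sqrt{\ln(n)}\,\Delta+\ln^2(n)\,\Delta'+L_0,\qquad L_0\df\sum_{i\leq m<k}Z_{ki}^2+\frac12H^2.
\end{equation}
It is of the form \eqref{L}, with
\[
2\sqrt{\ln(n)}/n\leq a_\alpha\leq C\ln^2(n)/n+|H|^2/2.
\]
As $|H|^2\leq mj^2/4$, its distortion is at most $n\ln^6(n)$ for large $n$. Without the term $H^2/2$, the distortion would be at most $C\ln^{3/2}(n)$. Since $-\Delta\geq1/2$ on functions of mean zero,
\begin{equation}\label{gapn}
\lambda_n\geq\sqrt{\ln(n)}/2.
\end{equation}

The operator $L_0$ is invariant under conjugation by $G'$, so the three terms of $L$ commute. Fix $t>0$ and put $s_n\df t\sqrt{\ln(n)}$. Then $X(t)$ has the law of $\Theta\,X_0(t)\,\Theta'$, where the factors are independent, $X_0$ is generated by $L_0$, $\Theta$ is the $\Delta$-diffusion at time $s_n$, and $\Theta'$ is the $\Delta'$-diffusion at time $t\ln^2(n)$.

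Write $X_0=(Y,Y^\perp)$, where $Y$ consists of the first $m$ columns. We take $B$ as the Brownian motion driving the vector field $H$. The next lemma says that, given $B$, the frame $Y(t)$ is nearly Gaussian.

\begin{lem}\label{gauss}
We can write $Y(t)=Y(0)\Phi(t)+N-N'$. Given $B$, the law of the $n\times m$ matrix $N$ is invariant under left multiplication by $\SO(n)$. Moreover
\[
\EE\big[|N'|^2+|Y(0)^TN|^2\big]\leq Ct\,m^2\ln(n)/n.
\]
\end{lem}
\begin{proof}
The restriction of $\sum Z_{ki}^2$ to $\RR^m$ is $-\mathsf A$. With $c\df\sqrt{2/(n-m)}$, we therefore have
\[
dY=Y(-\mathsf A\,dt+H\circ dB)+c\,Y^\perp dW\,\mathsf A^{1/2},
\]
where $W$ is a standard $(n-m)\times m$ matrix Brownian motion independent of $B$, and the last term is an It\^o differential. Take a further independent $m\times m$ matrix Brownian motion $W'$. By L\'evy's characterization, $d\widetilde W\df Y^\perp dW+Y\,dW'$ defines an $n\times m$ matrix Brownian motion independent of $B$. Variation of constants gives the decomposition, with
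\[
N\df c\int_0^td\widetilde W(s)\,\mathsf A^{1/2}\Phi(s,t),\qquad N'\df c\int_0^tY(s)\,dW'(s)\,\mathsf A^{1/2}\Phi(s,t).
\]
The factor $\Phi(t)$ can be taken out of these integrals, so no anticipation is involved. The invariance of $N$ follows from that of $\widetilde W$. By the It\^o isometry, conditionally on $B$ for $N$ and on $(B,W)$ for $N'$, each of the two second moments is at most $c^2m\,t\,\tr(\mathsf A)$.
\end{proof}

\subsection{The limit profile}

\begin{pro}\label{profile}
For every $t>0$,
\[
\PP[F(t)<1]\leq\liminf_{n\to\infty}d_n(t)\leq\limsup_{n\to\infty}d_n(t)\leq\PP[F(t)\leq1].
\]
\end{pro}
\begin{proof}
$\bullet$ \emph{Lower bound.} The upper left $m\times m$ block of $\Theta X_0(t)\Theta'$ is $M\df Y(0)^T\Theta Y(t)$. Given $Y(t)$, its mean is $e^{-s_n(1-1/n)}Y(0)^TY(t)$. Each of its entries has conditional variance at most $8/n$, by Lemma \ref{poinc} with $\kappa=1$. With Lemma \ref{gauss}, we get
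\[
\EE\big[|M-e^{-s_n(1-1/n)}\Phi(t)|^2\big]\leq n^{-1+o(1)}.
\]
Fix $\eta>0$. As $e^{s_n}=n^{o(1)}$, Lemma \ref{prod} shows that
\[
\PP\big[|M|\geq n^{-1/2+\eta/4}\big]\geq\PP[F(t)<1-\eta]-o(1).
\]
Under $\cU$, the second moment of the block is $m^2/n$, so the same event has probability $o(1)$. Now let $\eta$ go to $0$.

\smallskip\noindent
$\bullet$ \emph{Upper bound.} The reverse Poincar\'e inequality under Ricci curvature at least $1/4$ (see \cite{BGL}) gives
\begin{equation}\label{rev}
|\nabla e^{s\Delta}\varphi|\leq e^{-s/4}\qquad\text{for }|\varphi|\leq1\text{ and }s\geq1.
\end{equation}
The diameter of $G'$ is $O(n)$. So \eqref{rev}, applied on $G'$, shows that $\Theta'$ is within total variation distance $o(1)$ of the Haar probability $\cU'$ of $G'$.

Let $\varphi$ be a function on $\SO(n)$ with $|\varphi|\leq1$. The average $\int(e^{s_n\Delta}\varphi)(xx')\,\cU'(dx')$ depends only on the first $m$ columns $y$ of $x$; call it $f(y)$. Since the law of $\Theta$ is central,
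\[
\mu_t[\varphi]=\EE[f(Y(t))]+o(1),
\]
uniformly in $\varphi$, as are all the error terms below.

We claim that $|f(y)-f(y')|\leq C\sqrt n\,e^{-s_n/4}|y-y'|$. For large $n$ this is trivial when $|y-y'|>1/2$. Otherwise, the matrices on the segment $[y,y']$ have singular values at least $1/2$, so their polar factors form a path of frames of length at most $C|y-y'|$. This path lifts to $\SO(n)$ with Hilbert--Schmidt length at most $C|y-y'|$, and the claim follows from \eqref{rev}. Extend $f$ to all $n\times m$ matrices with the same Lipschitz constant.

Consider the event $\mathcal E\df\{\|\Phi(t)\|\leq n^{-1/2}\}$, which depends only on $B$. By Lemma \ref{gauss},
\[
\EE[|Y(t)-N|\mathbf 1_{\mathcal E}]\leq C(1+t)\,m\ln(n)/\sqrt n,
\]
and $\EE[f(xN)\mathbf 1_{\mathcal E}]$ does not depend on $x\in\SO(n)$. Therefore, for all such $x$,
\[
\big|\EE[(f(Y(t))-f(xY(t)))\mathbf 1_{\mathcal E}]\big|\leq C(1+t)\,m\ln(n)\,e^{-t\sqrt{\ln(n)}/4}=o(1).
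\]
Integrating in $x$ with respect to $\cU$ gives $\EE[f(Y(t))\mathbf 1_{\mathcal E}]=\PP[\mathcal E]\,\cU[\varphi]+o(1)$. Hence $d_n(t)\leq1-\PP[\mathcal E]+o(1)$, and Lemma \ref{prod} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Since $F$ is continuous and increasing, the two bounds of Proposition \ref{profile} are $\PP[\tau>t]$ and $\PP[\tau\geq t]$. This gives the announced limit. As $\tau\geq1$, the product condition follows from \eqref{gapn}.

With \eqref{sep}, both $d_n(t)$ and $\fs_n(t)$ have their limit points in the interval
\[
\big[\PP[\tau>t],\ 2\PP[\tau\geq t/2]\big].
\]
The upper end tends to $0$ as $t\to\infty$. So for both distances and all $\varepsilon<1/2$, the time needed to reach $1-\varepsilon$ is eventually smaller than a constant independent of $\varepsilon$. The lower end is positive for every $t$. So the lower limit of the time needed to reach $\varepsilon$ tends to infinity as $\varepsilon\to0$. This rules out a pre-cut-off.
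\end{proof}

\end{document}
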